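\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\hth}{\hat\theta}
\newcommand{\bT}{\bar\Theta}
\newcommand{\bP}{\bar\Phi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Saddlepoint approximation and higher-order likelihood inference in non-ergodic statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}
For smooth parametric models whose Fisher information may remain random in the limit, the distribution of the likelihood ratio statistic is expanded to any order. The error is relative, and it is controlled down to tail probabilities of order $\exp(-n^{1-\kappa})$ for every $\kappa>0$. Nuisance parameters are allowed. We prove that Bartlett's correction has error $O(n^{-2})$ and that the modified signed root $r^*$ is standard normal with error $O(n^{-3/2})$, the latter also conditionally on smooth functionals of the fitted noise. These are the orders known for independent observations. No non-degeneracy of the Malliavin covariance of the statistic is assumed. The conditions are verified for the exact likelihood of a multidimensional diffusion sampled over a finite time interval, and for a model driven by a fractional Brownian motion with arbitrary Hurst parameter.

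\section{Introduction}

Likelihood inference for independent observations has a refined asymptotic theory. Rescaling the likelihood ratio statistic by its mean lowers the error of the chi-square approximation from $n^{-1}$ to $n^{-2}$; see Bartlett \cite{Ba}, Lawley \cite{La}, Barndorff-Nielsen and Hall \cite{BH} and Bickel and Ghosh \cite{BG}. Barndorff-Nielsen \cite{BN} introduced a modification $r^*$ of the signed root that is normal up to $O(n^{-3/2})$, conditionally on an ancillary statistic. Fraser and Reid \cite{FR} and Fraser, Reid and Wu \cite{FRW} showed how to compute it from an equation generating the data. Much of the value of these approximations lies in their saddlepoint character: the relative error stays small far into the tails. For this aspect see Skovgaard \cite{Sk}, Jensen \cite{Je} and Mykland \cite{My}. The theory is built on a normalized information that is asymptotically constant.

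In non-ergodic statistics the information has a random limit and estimators are asymptotically mixed normal. The basic example is a volatility parameter estimated over a finite time interval. First-order theory is well developed; see Basawa and Scott \cite{BS}, Sweeting \cite{Sw}, Genon-Catalot and Jacod \cite{GJ}, Gobet \cite{Go} and Uchida and Yoshida \cite{UY}. Classical refinements cannot be taken for granted once the information is random. For example, Jensen and Wood \cite{JW} showed that Bartlett's correction fails for unit root tests.

Expansions around a mixed normal limit were obtained for martingales by Yoshida \cite{Yo}, with applications in \cite{PY,PVY}, and for Skorohod integrals by Nualart and Yoshida \cite{NY}. Yamagishi and Yoshida \cite{YY} and Yamagishi \cite{Ya} applied the latter theory to fractional differential equations. These expansions contain one correction term and have an additive error. The correction involves an anticipative random symbol, the torsion, which has no counterpart for independent data. For a normal limit, expansions of arbitrary order are available in \cite{TY,MPS,Ma}. Nualart and Yoshida name saddlepoint approximation among the uses of asymptotic expansion, and they include a reference variable so that the random information or an ancillary statistic can be taken into account. The question behind this is whether the higher-order likelihood theory survives in non-ergodic statistics.

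We prove that it does. Let $W$ be the likelihood ratio statistic for $q$ parameters of interest, in the presence of nuisance parameters, and let the rate of estimation be $n^{-1/2}$. Theorem \ref{t:exp} expands the distributions of $W$ and of its signed root to any order with relative error. Theorems \ref{t:bart} and \ref{t:rstar} show that the Bartlett corrected statistic $W_B$ and, for $q=1$, the statistic $r^*$ of \cite{FRW} satisfy
\begin{align*}
P_\theta(W_B\ge w)&=P(\chi^2_q\ge w)\big\{1+O\big((1+w)^2n^{-2}\big)\big\}, &&0\le w\le n^{1-\kappa},\\
P_\theta(r^*\ge y)&=\bP(y)\big\{1+O\big((1+y)n^{-3/2}\big)\big\}, &&0\le y\le n^{(1-\kappa)/2},
\end{align*}
for every $\kappa>0$, where $\bP$ is the standard normal tail. The second formula holds conditionally on smooth functionals of the fitted noise. Thus the torsion is absorbed by the classical corrections. We are not aware of an earlier proof of either formula, even for fixed $w$ or $y$, for the volatility parameter of a diffusion.

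Our method does not use characteristic functions. We write the data as $X(\tau,\omega)$, where $\tau$ is the parameter and $\omega$ is the noise, and compute $P_\theta$ by a change of measure from the mixture $\int P_\tau\,d\tau$. For each fixed $\omega$, the likelihood roots are coordinates on the $\tau$-space. A finite-dimensional change of variables then gives their density in the form $\phi(\xi)a(\xi/\sqrt n)$, with $a$ smooth uniformly in $n$. The randomness of the information enters only through an average in $a$.

Several ingredients are borrowed. Change of measure from a mixture is a tool of sequential analysis (Siegmund \cite{Si}). Averaging over the parameter underlies the very weak expansions of Woodroofe \cite{Wo} and the Bayesian argument of \cite{BG}, where vectors of signed roots are used. Differentiation of the likelihood along $\tau\mapsto X(\tau,\omega)$ is the idea of \cite{FR}. The new point is that these curves yield a formula at each fixed $\theta$, with relative error, and without any convergence of the information. The method needs the exact likelihood and a common rate for all parameters. It does not treat quasi likelihoods or general Skorohod integrals, so it does not contain the theorems of \cite{NY}.

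Section \ref{s:rep} derives the representation formula. Section \ref{s:lr} deduces the expansion and Bartlett's correction, and Section \ref{s:rstar} treats $r^*$. The conditions are checked in Section \ref{s:fbm} for a fractional model, where the score is a Skorohod integral, and in Section \ref{s:diff} for diffusion processes.

\section{Representation formula for the likelihood roots}\label{s:rep}

\subsection{Models generated by a smooth equation}

Let $\Theta\subset\R^d$ be bounded, open and convex. For each $n$, consider probability measures $P_\theta(dx)=L(\theta,x)\mu(dx)$, $\theta\in\bT$, on a standard Borel space, with $L>0$ smooth in $\theta$. The index $n$ is usually omitted. Let $\ep=\ep_n\to0$ be the rate of estimation. The symbol $O(\ep^\infty)$ means $O(\ep^N)$ for every $N$. Put
\[
\ell=\log L,\qquad \Lambda(t,x)=\ep^2\ell(t,x),\qquad G(t,x)=-\partial_t^2\Lambda(t,x).
\]
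Write $\theta=(\psi,\lambda)\in\R^q\times\R^{d-q}$, where $1\le q\le d$. Let $\hth=(\hat\psi,\hat\lambda)$ and $\hth_\psi=(\psi,\hat\lambda_\psi)$ be measurable maximizers of $\ell$ over $\bT$, without and with the constraint on the first component. Define
\[
W=2\{\ell(\hth)-\ell(\hth_\psi)\},\qquad \bar W=2\{\ell(\hth)-\ell(\theta)\},
\]
and $r=\mathrm{sign}(\hat\psi-\psi)\sqrt W$ if $q=1$. We abbreviate $\hat G=G(\hth,x)$. The standard normal density on $\R^k$ is $\phi_k$, and $\phi=\phi_1$.

A sequence of random fields indexed by $\bT^k$ is called {\bf bounded} if the fields are smooth and the supremum of each derivative, order zero included, is bounded in every $L^p$ uniformly in $n$. By Sobolev's inequality it is enough to bound each derivative in every $L^p$ uniformly in the index. Given maps $X(\tau)=X(\tau,\omega)$ into the sample space, a statistic $g(t,x)$ depending on parameters $t$ is called {\bf regular} if $(t,\tau)\mapsto g(t,X(\tau))$ is a bounded field.

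\begin{description}
\item[{[A]}] {\bf (i)} For every $\alpha\ne0$ and $p$, $\sup_t|\partial_t^\alpha\Lambda(t,\cdot)|$ is bounded in $L^p(P_\theta)$, uniformly in $n$ and $\theta\in\bT$.

{\bf (ii)} For some $\gamma\in(0,1]$, the smallest number $\Gamma=\Gamma(\theta,x)\ge1$ such that
\[
\Lambda(\theta,x)-\Lambda(t,x)\ge\Gamma^{-1}|t-\theta|^2-\ep^\gamma\Gamma\qquad(t\in\bT)
\]
is bounded in every $L^p(P_\theta)$, uniformly in $n$ and $\theta\in\bT$.

{\bf (iii)} There are jointly measurable maps $X(\tau,\omega)$, $\tau\in\bT$, on a standard Borel probability space such that the law of $X(\tau)$ is within $O(\ep^\infty)$ of $P_\tau$ in total variation, uniformly in $\tau$. The statistic $\Lambda$ is regular, and the normalized score
\[
S(\tau)=\ep^{-1}(\partial_t\Lambda)(\tau,X(\tau))
\]
is a bounded field.
\end{description}

\begin{rem}
If $X(\tau)$ has exactly the law $P_\tau$, differentiation of $E[F(X(\tau))]=E_\tau[F]$ gives
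\[
E[S(\tau)F(X(\tau))]=\ep E[\partial_\tau F(X(\tau))]
\]
for suitable $F$. This is a duality formula in which $\ep\partial_\tau$ plays the part of the operator $\la D\,\cdot\,,u_n\ra$ of \cite{NY}. The derivative $\partial_\tau G(t,X(\tau))$ corresponds to their modified quasi torsion.
\end{rem}

Condition [A] is assumed until the end of Section \ref{s:rstar}. We fix a compact set $K\subset\Theta$ and $\kappa\in(0,\gamma/2)$. This restriction on $\kappa$ is harmless, since the results become stronger as $\kappa$ decreases. All estimates are uniform in $\theta\in K$ and hold for large $n$.

\subsection{Localization}

The first lemma explains why a relative error can be reached with moment conditions only. An event that is rare under every $P_t$ is also rare in comparison with the tail of $\bar W$.

\begin{lemma}\label{l:tail}
For every event $E$ and $w\ge0$,
\[
P_\theta\big(E\cap\{\bar W\ge w\}\big)\le C\ep^{-2d}e^{-w/2}\sup_{t\in\bT}P_t(E)^{1/2}.
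\]
\end{lemma}
\begin{proof}
On $\{\bar W\ge w\}$, the embedding $W^{d,1}(\Theta)\subset C(\bT)$ gives
\[
L(\theta,x)\le e^{-w/2}\sup_tL(t,x)\le Ce^{-w/2}\sum_{|\alpha|\le d}\int_\Theta|\partial_t^\alpha L(t,x)|\,dt .
\]
By [A](i), $\partial^\alpha_tL/L$ is $O(\ep^{-2d})$ in $L^2(P_t)$. Integrate over $E$ and apply the Schwarz inequality.
\end{proof}

Let $N_p(\omega)$ be the sum of the suprema of the derivatives, up to order $p$, of $\Lambda(t,X(\tau))$ and $S(\tau)$. In Section \ref{s:rstar}, three more bounded fields will be included in $N_p$. Take an $\ep$-net $\mathcal N$ of $\bT$ with $O(\ep^{-d})$ points. For fixed $p$ and $\eta>0$, the probability that $N_p$ or some $\Gamma(t,X(t))$, $t\in\mathcal N$, exceeds $\ep^{-\eta}$ is $O(\ep^\infty)$. Letting $p\to\infty$ and $\eta\to0$ slowly, we obtain events $\Omega_n$, not depending on $\theta$, such that $P(\Omega_n^c)=O(\ep^\infty)$ and each of these variables is at most $\ep^{-o(1)}$ on $\Omega_n$. Comparison with the nearest point of $\mathcal N$ shows that on $\Omega_n$
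\begin{equation}\label{sep}
\Lambda(\tau,X(\tau))-\Lambda(t,X(\tau))\ge\ep^{o(1)}|t-\tau|^2-\ep^{\gamma-o(1)}\qquad(t,\tau\in\bT).
\end{equation}

Let $B$ and $B_0$ be the balls with center $\theta$ and radii $\ep^{\kappa/2}$ and $\ep^{2\kappa/3}$, respectively. Put
\[
\rho=\ep^{3\kappa/4},\qquad D=\{(s,s')\in\R^q\times\R^{d-q};\ |s|\le\rho,\ |s'|\le\rho\},
\]
\[
\cG=\{X(\tau,\omega);\ \tau\in\bT,\ \omega\in\Omega_n\},\qquad
\cG_0=\{X(\tau,\omega);\ \tau\in B_0,\ \omega\in\Omega_n\}.
\]
The last two sets are universally measurable, and $\sup_tP_t(\cG^c)=O(\ep^\infty)$. By (\ref{sep}),
\begin{equation}\label{out}
\ep^2\bar W>100\rho^2\quad\text{for the data }X(\tau,\omega),\text{ if }\omega\in\Omega_n\text{ and }\tau\notin B_0 .
\end{equation}

Let $\theta_*\in\mathcal N$ be nearest to $\theta$, and let $M_p=2+N_p+\Gamma(\theta_*,X(\theta_*))$. Then $1_{\Omega_n}M_p$ is at most $\ep^{-o(1)}$ and has bounded moments of all orders. A smooth random function defined for $\omega\in\Omega_n$ is called {\bf tame} if, for every $k$, its derivatives up to order $k$ are bounded by $M_p^p$ for some $p$. Tameness is preserved by sums, products, compositions and integration over a bounded auxiliary variable. It is also preserved by matrix inversion, positive square roots and the implicit function theorem, provided the matrix to be inverted has singular values at least $M_p^{-p}$.

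A statistic $g(v,x)$ is called tame if $g(v,X(\tau))$ is tame in $(v,\tau)\in B\times B_0$. It is then at most $\ep^{-o(1)}$ on $B\times\cG_0$. For a non-random smooth function, $\cO(\ep^k)$ means that the function and each of its derivatives are $O(\ep^k)$.

\begin{lemma}\label{l:geo}
The following hold for the data $X(\tau,\omega)$ with $\tau\in B_0$ and $\omega\in\Omega_n$.
\begin{description}
\item[(a)] $G\ge M_0^{-1}I$ on $B$. The estimators $\hth$ and $\hth_\psi$ are unique, tame and within $\ep^{2\kappa/3-o(1)}$ of $\theta$. Moreover, $\ep^{-1}(\hth-\tau)$ is tame.
\item[(b)] There is a tame statistic $\Psi=(s,s')\in\R^q\times\R^{d-q}$ such that $|s|^2=\ep^2W$ and $|\Psi|^2=\ep^2\bar W$, with $s=\ep r$ if $q=1$. The map $\tau\mapsto\Psi(X(\tau))$ is a diffeomorphism of $B_0$ onto a set containing $3D$. Its inverse $\tau(z)$ is tame, and its Jacobian determinant $J$ is positive with $1/J$ tame.
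\item[(c)] For a tame statistic $Z_1$,
\[
Z:=\int_Be^{\ell(t)-\ell(\hth)}dt=(2\pi)^{d/2}\ep^d(\det\hat G)^{-1/2}(1+\ep^2Z_1).
\]
\end{description}
\end{lemma}
\begin{proof}
(a) Use [A](ii) at $\theta_*$ with $|t-\theta_*|=\ep^{\gamma/4}$. Taylor's formula gives
\[
G(\theta_*,X(\theta_*))\ge(2/\Gamma-\ep^{\gamma/4-o(1)})I .
\]
Since $G(t,X(\tau))$ varies by at most $\ep^{\kappa/2-o(1)}$ on $B\times B$, the first claim follows. Taylor's formula at $\tau$ gives $\Lambda(\tau)-\Lambda(\theta)\le\ep^{4\kappa/3-o(1)}$. By (\ref{sep}), every $t$ with $\Lambda(t)\ge\Lambda(\theta)$ therefore lies within $\ep^{2\kappa/3-o(1)}$ of $\theta$. The two maximizers are unique by strict concavity on $B$, and they are tame by the implicit function theorem. For $v\in B$,
\begin{equation}\label{had}
\partial_t\Lambda(v)=\Big(\int_0^1G(\hth+u(v-\hth))\,du\Big)(\hth-v).
\end{equation}
At $v=\tau$ the left-hand side is $\ep S(\tau)$, which proves the last claim.

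(b) For $\psi'$ between $\psi$ and $\hat\psi$, strict concavity shows that the maximum $\Lambda_*(\psi')$ of $\Lambda(\psi',\cdot)$ over $B$ is attained at an interior point, which is tame in $(\psi',\tau)$. The matrix $-\partial^2\Lambda_*$ is the Schur complement of $G_{\lambda\lambda}$ in $G$, so it is at least $M_0^{-1}I$. Put
\begin{align*}
A&=-2\int_0^1(1-u)\,\partial^2\Lambda_*(\hat\psi+u(\psi-\hat\psi))\,du, & s&=A^{1/2}(\hat\psi-\psi),\\
A'&=2\int_0^1(1-u)\,G_{\lambda\lambda}(\hth_\psi+u(\theta-\hth_\psi))\,du, & s'&=A'^{1/2}(\hat\lambda_\psi-\lambda).
\end{align*}
The identities for $|s|$ and $|\Psi|$ are Taylor's formula. The difference $\hat\lambda_\psi-\hat\lambda$ is a tame matrix times $\hat\psi-\psi$. Hence $\Psi={\bf A}(\tau)(\hth-\theta)$, where ${\bf A}$ is tame and block triangular with diagonal blocks $A^{1/2}$ and $A'^{1/2}$. By (a),
\[
\partial_\tau\Psi={\bf A}(\theta)+O(\ep^{2\kappa/3-o(1)})\ \text{ on }B_0,\qquad \Psi(X(\theta))=O(\ep^{1-o(1)}).
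\]
As ${\bf A}^{-1}$ is tame, the map is injective and its image contains the ball of radius $\ep^{2\kappa/3+o(1)}$ about the origin. The remaining claims follow.

(c) In the same way, $\Lambda(\hth)-\Lambda(t)=|z|^2/2$ in a tame coordinate $z=z(t)$ whose Jacobian determinant at $\hth$ is $(\det\hat G)^{1/2}$. The contribution of $|z|>\rho$ to $Z$, and each of its $\tau$-derivatives, is $O(\ep^\infty)$. On $|z|\le\rho$, expand $|\det\partial t/\partial z|$ to first order in $z$ with integral remainder. The linear term integrates to zero, and the remainder gives $\ep^2$ times a tame function.
\end{proof}

For a tame function $F(\tau,\omega)$, set
\[
\la F\ra(z)=E\big[1_{\Omega_n}F(\tau(z,\omega),\omega)\big]\qquad(z\in3D).
\]
Then $\la F\ra=\cO(1)$. The objects in Lemma \ref{l:geo} are also tame in $\theta$ when $\theta$ moves by at most $\rho$. Hence $\la(\det\hat G)^{1/2}/J\ra(z)$ is $\cO(1)$ jointly in $(\theta,z)$.

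\subsection{Change of measure and change of variables}

An $\R^q$-valued statistic $T$ is called {\bf admissible} if $|T|^2\le(1+C\ep^2)W+C$ everywhere, and $\ep T=s+\ep^2h$ on $\cG_0$ for a tame statistic $h$.

\begin{prop}\label{p:rep}
Let $T$ be admissible and let $g$ be a tame statistic with $|g|\le1$. There is a function $a$ on $\{|s|\le\rho\}$ such that
\begin{equation}\label{adef}
a(s)=\big\la g\,e^{s\cdot h}(\det\hat G)^{1/2}/J\big\ra(s,0)+\cO(\ep^2)
\end{equation}
and, for every Borel set $A\subset\R^q$ at distance $y\le2\ep^{-1+\kappa}$ from the origin,
\begin{equation}\label{rep}
E_\theta[g1_A(T)]=\int_{A\cap\{|\xi|\le\rho/\ep\}}\phi_q(\xi)\,a(\ep\xi)\,d\xi+O(\ep^\infty)e^{-y^2/2}.
\end{equation}
\end{prop}
\begin{proof}
Let $\tilde\Psi=\Psi+\ep^2(h,0)$ and $E=\{x\in\cG_0;\ \tilde\Psi(x)\in D\}$. If $T\in A$, then $\bar W\ge W\ge y^2-C$. By Lemma \ref{l:tail}, the contribution of $\cG^c$ is $O(\ep^\infty)e^{-y^2/2}$. On $\cG\setminus E$ we have $\ep^2\bar W\ge\rho^2/2$ by (\ref{out}). The same lemma gives the same bound for this set, because $\ep^2y^2=o(\rho^2)$.

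On $E$, the definition of $Z$ yields
\[
L(\theta,x)=Z^{-1}e^{-|\Psi|^2/2\ep^2}\int_BL(\tau,x)\,d\tau .
\]
Therefore
\[
E_\theta[1_E\,g1_A(T)]=\int_BE_\tau\big[1_E\,g1_A(T)Z^{-1}e^{-|\Psi|^2/2\ep^2}\big]d\tau .
\]
The variable under $E_\tau$ is bounded by $\ep^{-d-1}e^{-y^2/2}$. Up to an error $O(\ep^\infty)e^{-y^2/2}$, we may thus evaluate it at $X(\tau,\omega)$ and take the expectation over $\omega\in\Omega_n$. By (\ref{out}), only $\tau\in B_0$ contribute.

For fixed $\omega$, change variables to $z=\tilde\Psi(X(\tau))$. This map has the properties in Lemma \ref{l:geo}(b), and its inverse and Jacobian differ from those of $\Psi$ by $\ep^2$ times tame functions. Moreover,
\[
e^{-|\Psi|^2/2\ep^2}=e^{-|\tilde\Psi|^2/2\ep^2}\,e^{s\cdot h+\ep^2|h|^2/2}.
\]
The last factor is tame, since $s\cdot h=o(1)$. By Lemma \ref{l:geo}(c) and Fubini's theorem, the integral becomes
\[
\int_D1_A(s/\ep)\,\ep^{-d}\phi_d(z/\ep)\,\tilde a(z)\,dz,\qquad
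\tilde a=\big\la g\,e^{s\cdot h}(\det\hat G)^{1/2}/J\big\ra+\cO(\ep^2),
\]
where $z=(s,s')$. This is (\ref{rep}) with $a(s)=\int_{|\xi'|\le\rho/\ep}\phi_{d-q}(\xi')\tilde a(s,\ep\xi')\,d\xi'$. In the Taylor expansion with respect to $\ep\xi'$, the linear term integrates to zero. This gives (\ref{adef}).
\end{proof}

In the range considered, $\bP(y)$ and $P(\chi^2_q\ge y^2)$ are at least $c\ep e^{-y^2/2}$. So the error in (\ref{rep}) is a relative error $O(\ep^\infty)$. We shall also use without comment that the Gaussian integral of a polynomial over $|\xi|>\rho/\ep$ is $O(\ep^\infty)e^{-y^2/2}$.

\section{Asymptotic expansion for the likelihood ratio statistic}\label{s:lr}

\subsection{Expansion of any order with relative error}

\begin{thm}\label{t:exp}
Suppose that {\rm[A]} holds. There are coefficients $c_k$ and $c_k'$, each bounded in $n$ and $\theta\in K$, with $c_0=1+O(\ep^2)$ and $c_0'=1+O(\ep^2)$, such that the following hold for every $N\ge1$.
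\begin{description}
\item[(a)] If $q=1$, then uniformly over Borel sets $A$ at distance $y\le\ep^{-1+\kappa}$ from the origin,
\[
P_\theta(r\in A)=\int_A\phi(\xi)\sum_{k=0}^{N-1}c_k(\ep\xi)^k\,d\xi+O\big(\ep^N(1+y)^N\bP(y)\big).
\]
\item[(b)] Uniformly in $0\le w\le\ep^{-2+2\kappa}$,
\[
P_\theta(W\ge w)=E\Big[1_{\{\chi^2_q\ge w\}}\sum_{k=0}^{N-1}c'_k(\ep^2\chi^2_q)^k\Big]+O\big(\ep^{2N}(1+w)^NP(\chi^2_q\ge w)\big).
\]
\end{description}
\end{thm}
\begin{proof}
Apply Proposition \ref{p:rep} with $g=1$ and $h=0$. Here $T=r$ if $q=1$. In general, $T=s/\ep$ on $\cG_0$ and $T$ is any vector of length $\sqrt W$ elsewhere. Expand $a$ at the origin, and use
\[
E[|\xi|^k1_{\{|\xi|\ge y\}}]\le C_k(1+y)^kP(|\xi|\ge y)
\]
for a standard normal vector $\xi$. This gives (a). In (b) the set is invariant under rotations, so only the spherical means of the Taylor polynomials appear, and these are polynomials in $\ep^2|\xi|^2$. Taking $A=\R^q$ gives $a(0)=1+O(\ep^2)$.
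\end{proof}

\begin{rem}
For $d=1$, let $G$, $G_t$ and $G_\tau$ be the values of $G(t,X(\tau))$ and of its two partial derivatives at $t=\tau=\theta$. With $\Delta=\tau-\theta$, and up to $\ep$ times tame functions,
\[
\hat G=G+(G_t+G_\tau)\Delta+O(\Delta^2),\qquad
s=\hat G^{1/2}\Delta\{1-G_t\Delta/(6G)+O(\Delta^2)\}.
\]
Then (\ref{adef}) gives
\[
c_1=-E\big[1_{\Omega_n}G^{-3/2}(G_t/6+G_\tau/2)\big]+O(\ep).
\]
So at first order the torsion only shifts the mean of $r$.
\end{rem}

\subsection{Bartlett's correction}

Let $K'\subset\Theta$ be a compact convex set containing $K$ in its interior, and let $\tilde\theta$ be the point of $K'$ nearest to $\hth_\psi$. Let $m(t)=E_t[W]$, where $W$ is formed with the first component of $t$ as null value. Define
\[
W_B=qW/m(\tilde\theta).
\]

\begin{thm}\label{t:bart}
Suppose that {\rm[A]} holds. Then, uniformly in $\theta\in K$ and $0\le w\le\ep^{-2+2\kappa}$,
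\[
P_\theta(W_B\ge w)=P(\chi^2_q\ge w)\big\{1+O\big(\ep^4(1+w)^2\big)\big\}.
\]
\end{thm}
\begin{proof}
Put $a_0(s)=\la(\det\hat G)^{1/2}/J\ra(s,0)$ and $b(\theta)=\Delta a_0(0)/q$, where $\Delta$ is now the Laplacian. Section \ref{s:rep} applies to $K'$, so $b=\cO(1)$ on $K'$.

If $a=\cO(1)$, the mean of $a(\ep\xi)$ over the sphere $|\xi|^2=w$ is
\begin{equation}\label{sph}
a(0)+\ep^2w\,\Delta a(0)/(2q)+O(\ep^4w^2).
\end{equation}
For $W$ itself, $a=a_0+\cO(\ep^2)$. Since the total mass is one, $a(0)=1-\ep^2qb/2+O(\ep^4)$. Integrate the tail given by (\ref{rep}), using Lemma \ref{l:tail} for $w>\ep^{-2+2\kappa}$. We obtain, uniformly on $K'$,
\begin{equation}\label{mean}
m(\theta)=q\,a(0)+\ep^2\,q(q+2)\,b/2+O(\ep^4)=q\{1+\ep^2b(\theta)\}+O(\ep^4).
\end{equation}

Let $W'=W/\{1+\ep^2b(\tilde\theta)\}$. It is the squared length of an admissible statistic for which $h+s\,b(\hth_\psi)/2$ is $\ep^2$ times a tame statistic. When $s'=0$ we have $\hth_\psi=\theta$. The function (\ref{adef}) for this statistic is therefore
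\[
a(s)=a_0(s)e^{-b(\theta)|s|^2/2}+\cO(\ep^2).
\]
Hence $\Delta a(0)=qb-qb\,a_0(0)+O(\ep^2)=O(\ep^2)$. The spherical mean (\ref{sph}) is then $a(0)+O(\ep^4(w+w^2))$, and the total mass forces $a(0)=1+O(\ep^4)$. This proves the assertion for $W'$. By (\ref{mean}), $W_B=W'\{1+O(\ep^4)\}$ with a non-random bound. Such a factor changes the chi-square tail by a relative amount $O(\ep^4(1+w))$.
\end{proof}

\section{The modified signed root}\label{s:rstar}

\subsection{Fitted noise}

In this section $q=1$. Suppose that $x$ and $\omega$ range over a Euclidean space, that $\ell(t,x)$ and $X(\tau,\omega)$ are smooth, and that each $X(v,\cdot)$ is a diffeomorphism with inverse $\omega(v,\cdot)$. For a function $F$ of the data, define the $d$-vector
\[
\cV_vF(x)=\partial_\tau F\big(X(\tau,\omega(v,x))\big)\big|_{\tau=v}.
\]
The total derivative of $F(\tau,X(\tau))$ is then $(\partial_v+\cV_v)F(v,x)$, evaluated at $v=\tau$ and $x=X(\tau)$.

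\begin{description}
\item[{[B]}] The maps $X(v,\cdot)$ are as above, and the statistics $\cV_v\Lambda(t,x)$ and $\cV_{v'}\cV_v\Lambda(t,x)$ are regular.
\end{description}

Following \cite{FRW}, let $\varphi(t)=\cV_{\hth}\,\ell(t,x)$ and $j=-\partial_t^2\ell$, and put
\[
u=\frac{\det[\varphi(\hth)-\varphi(\hth_\psi),\ \partial_\lambda\varphi(\hth_\psi)]}{\det\partial_t\varphi(\hth)}
\Big(\frac{\det j(\hth)}{\det j_{\lambda\lambda}(\hth_\psi)}\Big)^{1/2},
\qquad r^*=r+\frac1r\log\frac ur .
\]
At $r=0$ the formula is extended by continuity in $\psi$. If it is undefined, or if it gives $|r^*-r|>(1+|r|)^{-1}$, we set $r^*=r$. Thus $r^{*2}\le W+3$.

A {\bf reference variable} is a statistic $Y(v,x)=f_n(\omega(v,x))$ that is regular and satisfies $|f_n|\le1$. Its value $\hat Y=Y(\hth,x)$ is a functional of the fitted noise. Along a curve, $Y(\tau,X(\tau,\omega))=f_n(\omega)$ does not depend on $\tau$. We fix such a $Y$, and we include $Y$ and the two statistics of [B] in the definition of $N_p$.

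For $v\in B$ put $\varphi_v(t)=\cV_v\Lambda(t,x)$. Differentiating $\ep S(\tau)=\partial_t\Lambda(\tau,X(\tau))$ shows that $\partial_t\varphi_\tau(\tau)-G(\tau,X(\tau))$ is $\ep$ times a tame function. So $\partial_t\varphi_v(t)$ has a tame inverse for $t,v\in B$. By implicit differentiation, $\cV_v\hth$, $\cV_v\Psi$ and $\cV_{v'}\cV_v\Psi$ are tame. The statistic $J(v,x)=\det\cV_v\Psi$ equals $J$ at $v=\tau$ and varies by at most $\ep^{\kappa/2-o(1)}$ for $v\in B$. Hence $1/J(v,x)$ is tame, and the same argument applies to $1/\det\cV_v\hth$.

For a tame statistic $F(v,x)$, we write $\la F\ra$ for the average of $F(\tau,X(\tau))$. If $F$ vanishes at $v=\hth$, then $F(\tau,X(\tau))$ is of order $\ep$. The next lemma gains one more order in the average.

\begin{lemma}\label{l:odd}
If $F(v,x)$ is tame and $F(\hth,x)=0$, then $\la F\ra=\cO(\ep^2)$ on $3D$.
\end{lemma}
\begin{proof}
By Taylor's formula and (\ref{had}), $(FJ)(v,x)=F_1(v,x)\cdot\partial_t\Lambda(v,x)$ for a tame vector $F_1$. Let $f$ be measurable and supported in $3D$, with $|f|\le1$. Undo the change of variables, and replace the law of $X(\tau)$ by $P_\tau$ as in the proof of Proposition \ref{p:rep}. This gives
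\[
\int f\,\la F\ra\,dz=\int_{\cG_0}f(\Psi(x))\int_B(FJ)(v,x)L(v,x)\,dv\,\mu(dx)+O(\ep^\infty).
\]
Now $L\,\partial_t\Lambda=\ep^2\partial_vL$. Integrate by parts in $v$. By Lemma \ref{l:geo}, $L(v,x)=O(\ep^\infty)\int_BL(t,x)\,dt$ on the boundary of $B$, so the boundary term contributes $O(\ep^\infty)$. Reversing the first step, we obtain
\[
\int f\,\big\{\la F\ra+\ep^2\la J^{-1}\mathrm{div}_vF_1\ra\big\}\,dz=O(\ep^\infty),
\]
uniformly in $f$. The function in braces is $\cO(1)$ and has $L^1$-norm $O(\ep^\infty)$. Since the size of $D$ is a power of $\ep$, interpolation shows that each of its derivatives is $O(\ep^\infty)$. The lemma follows.
\end{proof}

\subsection{Third-order conditional accuracy}

\begin{thm}\label{t:rstar}
Suppose that {\rm[A]} and {\rm[B]} hold and that $q=1$. Let $Y$ be a reference variable. Then, uniformly in $\theta\in K$ and in Borel sets $A$ at distance $y\le\ep^{-1+\kappa}$ from the origin,
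\[
E_\theta\big[\hat Y1_A(r^*)\big]=E_\theta[\hat Y]\int_A\phi(\xi)\,d\xi+O\big(\ep^3(1+y)\bP(y)\big).
\]
In particular, the law of $r^*$ is within $O(\ep^3)$ of $N(0,1)$ in total variation, and each of its tails has relative error $O(\ep^3(1+y))$.
\end{thm}
\begin{proof}
{\it Step 1: $r^*$ is admissible.} Define
\[
Q(v,x)=\frac{\det[\varphi_v(\hth)-\varphi_v(\hth_\psi),\ \partial_\lambda\varphi_v(\hth_\psi)]}{s\,\det\partial_t\varphi_v(\hth)}
\Big(\frac{\det\hat G}{\det G_{\lambda\lambda}(\hth_\psi)}\Big)^{1/2},
\]
so that $u/r=Q(\hth,x)$. Both the first column of the numerator and $s=A^{1/2}(\hat\psi-\psi)$ contain the factor $\hat\psi-\psi$. After it is cancelled, $Q$ is tame, also as a function of $\psi$.

At $\psi=\hat\psi$, that column becomes $\partial_\psi\varphi_v$ plus a combination of the other columns, while $A=\det\hat G/\det G_{\lambda\lambda}$. So $Q=1$ there. Consequently $Q-1$ is $s$ times a tame statistic, and $h=s^{-1}\log Q(\hth,x)$ is tame. On $\cG_0$,
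\[
\ep|h|\le\ep^{1-o(1)},\qquad |r|\le\ep^{-1+2\kappa/3-o(1)} .
\]
The truncation in the definition of $r^*$ is therefore inactive, and $\ep r^*=s+\ep^2h$. Note that $e^{sh}=Q(\hth,x)$.

{\it Step 2: the Jacobian.} Differentiate in $\tau$ the three equations
\[
s^2/2=\Lambda(\hth)-\Lambda(\hth_\psi),\qquad \partial_\lambda\Lambda(\hth_\psi)=0,\qquad \partial_t\Lambda(\hth)=0 .
\]
At a point where $s'=0$ we have $A'=G_{\lambda\lambda}(\hth_\psi)$. With $\varphi_\tau$ read as a row vector, we obtain
\begin{gather*}
s\,\partial_\tau s=\varphi_\tau(\hth)-\varphi_\tau(\hth_\psi),\qquad
\partial_\tau s'=G_{\lambda\lambda}(\hth_\psi)^{-1/2}\partial_\lambda\varphi_\tau(\hth_\psi),\\
\partial_\tau\hth=\hat G^{-1}\partial_t\varphi_\tau(\hth).
\end{gather*}
Hence $J=Q(\tau,X(\tau))\,(\det\hat G)^{1/2}\det\partial_\tau\hth$ at such a point; the case $s=0$ follows by continuity. Proposition \ref{p:rep} with $g=\hat Y$ now gives
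\[
a(s)=\la F\ra(s,0)+\cO(\ep^2),\qquad F(v,x)=\frac{Y(\hth,x)\,Q(\hth,x)}{Q(v,x)\det\cV_v\hth}.
\]

{\it Step 3: $a$ is constant up to $\cO(\ep^2)$.} The statistic $F(v,x)$ agrees with $Y(v,x)/\det\cV_v\hth$ at $v=\hth$. Put $e(\tau)=\hth(X(\tau))-\tau$, which is $\ep$ times a tame function. By Lemma \ref{l:odd},
\[
\la F\ra=\big\la f_n/\det(I+\partial_\tau e)\big\ra+\cO(\ep^2)
=E[1_{\Omega_n}f_n]-\la f_n\,\mathrm{div}_\tau e\ra+\cO(\ep^2).
\]
In the coordinates $z=\Psi$, the chain rule and the identity $\sum_k\partial_{z_k}(\partial_{\tau_i}\Psi^k)=\partial_{\tau_i}\log J$ give
\[
\mathrm{div}_\tau e=\sum_k\partial_{z_k}\big(e\cdot\partial_\tau\Psi^k\big)-e\cdot\partial_\tau\log J .
\]
As $f_n(\omega)$ does not depend on $z$, it follows that $\la f_n\,\mathrm{div}_\tau e\ra=\sum_k\partial_{z_k}\la F_k\ra-\la F_0\ra$, where
\begin{align*}
F_k(v,x)&=Y(v,x)\,(\hth-v)\cdot\cV_v\Psi^k\qquad(1\le k\le d),\\
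F_0(v,x)&=Y(v,x)\,(\hth-v)\cdot(\partial_v+\cV_v)\log J(v,x).
\end{align*}
These statistics are tame and vanish at $v=\hth$. By Lemma \ref{l:odd}, $\la f_n\,\mathrm{div}_\tau e\ra=\cO(\ep^2)$. Thus $a'(s)=O(\ep^2)$, and
\[
a(\ep\xi)=a(0)+O(\ep^3|\xi|).
\]
Formula (\ref{rep}) with $A=\R$ gives $a(0)=E_\theta[\hat Y]+O(\ep^3)$. The theorem follows from (\ref{rep}) and the bound $\int_y^\infty\xi\phi(\xi)\,d\xi\le C(1+y)\bP(y)$.
\end{proof}

\section{A model driven by a fractional Brownian motion}\label{s:fbm}

In this section and the next, a process $X=(X_u)_{u\in[0,1]}$ is observed at the times $i/n$, and $\ep=n^{-1/2}$. Its diffusion coefficient $\sigma(\theta,x)$ is smooth and bounded together with all its derivatives, and $\Sigma=\sigma\sigma^\top$ is uniformly positive definite. We use the following identifiability condition, which is of the type considered in \cite{UY}.

\begin{description}
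\item[{[C]}] For every $p$, $\sup_{\theta\in\bT}E_\theta[\chi(\theta)^{-p}]<\infty$, where
\[
\chi(\theta)=\inf_{t\ne\theta}|t-\theta|^{-2}\int_0^1|\Sigma(t,X_u)-\Sigma(\theta,X_u)|^2du .
\]
\end{description}
It holds, for example, if $|\Sigma(t,x)-\Sigma(\theta,x)|\ge c|t-\theta|$ for all $x$.

Let $B^H$ be a fractional Brownian motion with known Hurst parameter $H\in(0,1)$, and let $\sigma>0$ be scalar. We consider $dX_u=\sigma(\theta,X_u)\circ dB^H_u$ with $X_0=x_0$, in the sense that
\[
F(\theta,X_u)=B^H_u,\qquad F(\theta,x)=\int_{x_0}^x\frac{dx'}{\sigma(\theta,x')}.
\]
This is the Young solution for $H>1/2$ and the Stratonovich solution for $H=1/2$. Take $\omega=(B^H_{i/n})_{i=1}^n$. Let $R_n$ be its covariance matrix, and put $|f|_n^2=f^\top R_n^{-1}f$. Functions of a real variable act on vectors coordinatewise. With $\mu$ a suitable multiple of Lebesgue measure,
\[
X(\tau,\omega)=F(\tau,\cdot)^{-1}(\omega),\qquad
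\ell(t,x)=-\tfrac12|F(t,x)|_n^2-\sum_{i=1}^n\log\sigma(t,x_i).
\]

\begin{lemma}\label{l:cm}
Let ${\bf B}$ be a vector of independent copies of $B^H$. If $f$ is a $C^1$ function with $f(0)=0$ whose gradient has polynomial growth, then $|(f({\bf B}_{i/n}))_i|_n=O(\sqrt n)$ in every $L^p$. The constant depends on $f$ only through the growth bound.
\end{lemma}
\begin{proof}
Let $\bar f$ be the linear interpolation of the values $f({\bf B}_{i/n})$, $0\le i\le n$, extended as a constant on each side of $[0,1]$. For $a\in\R^n$ and $g=\sum_ia_i1_{[0,i/n]}$,
\[
\sum_ia_i\bar f(i/n)=\int\bar f'g,\qquad a^\top R_na=c_H\int|\hat g(\xi)|^2|\xi|^{1-2H}d\xi .
\]
The second identity is the spectral representation of $B^H$. By duality and Plancherel's theorem,
\begin{align*}
|(\bar f(i/n))_i|_n^2&\le C\int|\widehat{\bar f'}(\xi)|^2|\xi|^{2H-1}d\xi\\
&=C'\int_0^\infty\Big(\int|\bar f(u+h)-2\bar f(u)+\bar f(u-h)|^2du\Big)\frac{dh}{h^{2H+2}}.
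\end{align*}
The increments of $\bar f$ over a time lag $h\ge1/n$ are $O((h\wedge1)^H)$ in $L^p$, and its slopes are $O(n^{1-H})$. For $h\le1/n$, the second difference vanishes unless $u$ is within $h$ of a grid point. The inner integral therefore has $L^p$-norm at most
\[
Ch^3n^{3-2H}\ \ (h\le1/n),\qquad Ch^{2H}\ \ (1/n\le h\le1),\qquad Ch\ \ (h\ge1).
\]
Integration in $h$ gives $O(n)$.
\end{proof}

\begin{thm}\label{t:fbm}
Under {\rm[C]}, the fractional model satisfies {\rm[A]} and {\rm[B]} for every $H\in(0,1)$. Hence Theorems \ref{t:exp}, \ref{t:bart} and \ref{t:rstar} hold for it with $\ep=n^{-1/2}$.
\end{thm}
\begin{proof}
Apply up to two maps of the form $X(\tau',\omega(v,\cdot))$ to $X(\tau,\omega)$, and evaluate $\Lambda(t,\cdot)$ at the result. We obtain
\[
-\frac1{2n}|f(\pi,\omega)|_n^2-\frac1n\sum_if_1(\pi,\omega_i),
\]
where $\pi$ collects the parameters. All derivatives of $f$ and $f_1$ have polynomial growth, and $f(\pi,0)=0$. By Leibniz' rule and Lemma \ref{l:cm}, this field is bounded. This proves [A](i), [B] and the regularity of $\Lambda$.

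Let $\delta$ be the Skorohod integral on the Gaussian space of $\omega$. For a real function $k$,
\[
\delta(k(\omega))=k(\omega)^\top R_n^{-1}\omega-\sum_ik'(\omega_i).
\]
The squared Hilbert--Schmidt norm of the Malliavin derivative of $k(\omega)$ is $E'|(k'(\omega_i)\omega'_i)_i|_n^2$, where $E'$ averages over an independent copy $\omega'$. Suppose that $k(0)=0$ and that the derivatives of $k$ have polynomial growth. Then Meyer's inequality \cite[Section 1.5]{Nu} and Lemma \ref{l:cm} give $\delta(k(\omega))=O(\sqrt n)$ in every $L^p$.

Put $k_{t,\tau}(y)=F(t,F(\tau,\cdot)^{-1}(y))-y$. For the data $X(\tau,\omega)$ and $k=k_{t,\tau}$, a direct computation gives
\[
\ell(\tau)-\ell(t)=\delta(k(\omega))+\tfrac12|k(\omega)|_n^2+\sum_i\big\{k'-\log(1+k')\big\}(\omega_i),
\]
where $1+k'(\omega_i)=\sigma(\tau,x_i)/\sigma(t,x_i)$. The field $\ep\,\delta(k_{t,\tau}(\omega))$ is bounded. Its $t$-derivative at $t=\tau$ is $-S(\tau)$, so [A](iii) holds.

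The last sum is at least $c\sum_i|\Sigma(t,x_i)-\Sigma(\tau,x_i)|^2$. After division by $n$, this Riemann sum differs from the integral in [C] by $O(n^{-H})$ in $L^p$, uniformly in $t$. Thus [A](ii) holds with $\gamma=1\wedge2H$.
\end{proof}

\section{Volatility parameter of a diffusion process}\label{s:diff}

Consider the $m$-dimensional equation
\[
dX_u=b(\theta,X_u)\,du+\sigma(\theta,X_u)\,dw_u,\qquad X_0=x_0 .
\]
Here $w$ is an $m$-dimensional Brownian motion, $\sigma$ is as in Section \ref{s:fbm}, and $b$ is smooth and bounded together with all its derivatives. The limit information has entries
\[
\frac12\int_0^1\mathrm{tr}\big(\Sigma^{-1}\partial_i\Sigma\,\Sigma^{-1}\partial_j\Sigma\big)(\theta,X_u)\,du
\]
and is random in general \cite{GJ,Go}.

\subsection{Transition density}

For $e\in[0,1]$, let $\xi(e,\theta,x)$ be the value at time $1$ of the solution of
\[
d\xi_u=e\,b(\theta,x+e\xi_u)\,du+\sigma(\theta,x+e\xi_u)\,dw_u,\qquad\xi_0=0,
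\]
and let $p(e,\theta,x,y)$ be its density. Given the past, $\xi_i=(X_{i/n}-X_{(i-1)/n})/\ep$ has density $p(\ep,\theta,X_{(i-1)/n},\cdot)$. With $\mu$ a multiple of Lebesgue measure,
\[
\Lambda(t,x)=\frac1n\sum_{i=1}^n\log p(\ep,t,x_{i-1},\xi_i).
\]
Aronson's estimate \cite{Ar} states in this scaling that
\begin{equation}\label{aron}
C^{-1}e^{-C|y|^2}\le p(e,\theta,x,y)\le Ce^{-|y|^2/C}.
\end{equation}
Let $\cE$ be the class of smooth functions of $y$ and other variables such that each derivative, order zero included, is $O(e^{\eta|y|^2})$ for every $\eta>0$. The bounds are required to be uniform in $n$ and in the other variables.

\begin{lemma}\label{l:dens}
The functions $\log p$ and $\nu(e,\theta,x,y)=E[\partial_e\xi\,|\,\xi=y]$ belong to $\cE$.
\end{lemma}
\begin{proof}
The variable $\xi$ and its derivatives in $(e,\theta,x)$ are bounded in all Malliavin--Sobolev norms, and ellipticity makes $\xi$ uniformly non-degenerate \cite[Chapter 2]{Nu}. Let $U(e,\theta,x)$ be any family with the same Sobolev bounds, and put $I_U=p\,E[U|\xi=y]$. Integration by parts, as in \cite{Go}, shows that $I_U$ is smooth and bounded. It also shows that each derivative of $I_U$ is of the form $I_{U'}$ for another such family $U'$. For every integer $k\ge1$, H\"older's inequality and (\ref{aron}) give
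\[
|I_U|/p\le(I_{U^{2k}}/p)^{1/2k}\le C_ke^{C|y|^2/2k}.
\]
The function $\nu$ and all derivatives of $\log p$ and $\nu$ are polynomials in such ratios. The size of $\log p$ itself is controlled by (\ref{aron}).
\end{proof}

\subsection{An invertible generating equation}

The Brownian path is not determined by the observations, so it cannot serve as $\omega$ in [B]. We construct an invertible equation by the flow method of Moser \cite{Mo}.

Differentiating $E[f(\xi)]$ in $e$ gives
\begin{equation}\label{cont}
\partial_ep+\mathrm{div}_y(p\nu)=0 .
\end{equation}
Let $\nu_n=\nu\,\beta(y/\varrho_n)$, where $\beta$ is smooth, equals one on the unit ball and has compact support. By Lemma \ref{l:dens} and a diagonal argument, we can let $\varrho_n^2/\log n\to\infty$ so slowly that each derivative of $\nu_n$ is uniformly at most $n^{o(1)}$. Let $\Xi(\theta,x,\zeta)$ be the value at $e=\ep$ of the solution of
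\[
\partial_ey=\nu_n(e,\theta,x,y),\qquad y|_{e=0}=\sigma(\theta,x)\zeta .
\]
Since $\ep n^{o(1)}\to0$, the flow moves each point by at most $1$, and its derivatives are bounded. Also $\nu_n\in\cE$. Hence $\Xi(\theta,x,\cdot)$ is a diffeomorphism, and
\begin{equation}\label{xi}
\Xi(\theta,x,\zeta)\in\sigma(\theta,x)\zeta+\ep\,\cE,\qquad
\Xi^{-1}(\theta,x,y)\in\sigma(\theta,x)^{-1}y+\ep\,\cE .
\end{equation}
Both maps have at most linear growth.

Let $\zeta$ be standard normal, so that $\sigma\zeta$ has density $p(0,\theta,x,\cdot)$. By (\ref{cont}), the product of $p$ and the Jacobian of the flow is constant along trajectories that stay in $\{|y|\le\varrho_n\}$. So the density of $\Xi$ equals $p(\ep,\theta,x,\cdot)$ on $\{|y|\le\varrho_n-1\}$. By (\ref{aron}), the two laws are within $O(\ep^\infty)$ in total variation.

For independent standard normal vectors $\omega=(\zeta_1,\dots,\zeta_n)$, define $X(\tau,\omega)=(x_1,\dots,x_n)$ by
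\begin{equation}\label{chain}
x_i=x_{i-1}+\ep\,\Xi(\tau,x_{i-1},\zeta_i).
\end{equation}
This map is a diffeomorphism, and the law of $X(\tau)$ is within $nO(\ep^\infty)=O(\ep^\infty)$ of $P_\tau$.

\begin{thm}\label{t:diff}
Under {\rm[C]}, the diffusion model with the equation {\rm(\ref{chain})} satisfies {\rm[A]} and {\rm[B]}. Hence Theorems \ref{t:exp}, \ref{t:bart} and \ref{t:rstar} hold for its exact likelihood with $\ep=n^{-1/2}$. Every function $f$ of finitely many partial sums $\ep\sum_{i\le k}\zeta_i$, with $|f|\le1$ and all derivatives bounded, defines a reference variable.
\end{thm}
\begin{proof}
The variables $\xi_i$ have uniform Gaussian tails under $P_\theta$, so Lemma \ref{l:dens} gives [A](i). The lemma also gives $\log p(\ep,\cdot)\in\log p(0,\cdot)+\ep\,\cE$, where $p(0,t,x,\cdot)$ is the density of $N(0,\Sigma(t,x))$. Moreover, $\xi_i\xi_i^\top-\Sigma(\theta,x_{i-1})$ is a martingale difference up to a term of order $\ep$ in $L^p$. By Burkholder's and Sobolev's inequalities,
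\[
\Lambda(\theta)-\Lambda(t)=\frac1n\sum_i\mathrm{KL}\big(N(0,\Sigma(\theta,x_{i-1})),N(0,\Sigma(t,x_{i-1}))\big)+O(\ep),
\]
where the supremum of the error over $t$ is $O(\ep)$ in every $L^p$. The Kullback--Leibler divergence is at least $c|\Sigma(\theta,x_{i-1})-\Sigma(t,x_{i-1})|^2$. The resulting Riemann sum is within $O(\ep)$ of the integral in [C], in the same sense. Thus [A](ii) holds with $\gamma=1$.

Next consider the three paths
\[
X^0=X(\tau,\omega),\qquad X^1=X(\tau_1,\omega(v_1,X^0)),\qquad X^2=X(\tau_2,\omega(v_2,X^1)),
\]
together with $\ep$ times the partial sums of $\omega(v_1,X^0)$. Let $\pi=(\tau,v_1,\tau_1,v_2,\tau_2)$. By (\ref{xi}), these processes jointly satisfy a recursion
\[
{\bf x}_i={\bf x}_{i-1}+\ep\,{\bf C}(\pi,{\bf x}_{i-1})\zeta_i+\ep^2{\bf R}(\pi,{\bf x}_{i-1},\zeta_i).
\]
Here ${\bf C}$ is bounded with all its derivatives, and ${\bf R}\in\cE$. The normalized increments are at most $C(1+|\zeta_i|)$.

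Differentiate the recursion in $\pi$. The equation for $\partial^\alpha_\pi{\bf x}_i$ is linear in this derivative, with a source that is polynomial in the derivatives of lower order. Its terms of order $\ep$ are martingale differences. Burkholder's inequality, Gronwall's lemma and induction on $|\alpha|$ show that $\partial_\pi^\alpha{\bf x}_i$ is bounded in every $L^p$, uniformly in $i$, $n$ and $\pi$. This proves the assertion about reference variables.

The field $\Lambda(t,X^2)$ is an average over $i$ of a function in $\cE$, evaluated at $(t,\pi,{\bf x}_{i-1},\zeta_i)$. It is therefore bounded. Its value and its derivatives in $\tau_1$ and $\tau_2$, taken at $\tau_1=v_1$ and $\tau_2=v_2$, show that $\Lambda$ is regular and that [B] holds.

Finally,
\[
S(\tau)=\ep\sum_i\big\{S_0(\tau,x_{i-1},\zeta_i)+\ep S_1(\tau,x_{i-1},\zeta_i)\big\},
\]
where $S_1\in\cE$ and $S_0(\tau,x,\zeta)=(\partial_\theta\log p)(0,\tau,x,\sigma(\tau,x)\zeta)$. The Gaussian score $S_0$ has mean zero in $\zeta$ for all $(\tau,x)$. Hence every total $\tau$-derivative of $S_0(\tau,x_{i-1},\zeta_i)$ is a martingale difference. Burkholder's inequality and $n\ep^2=1$ show that $S$ is a bounded field. This completes the verification of [A](iii).
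\end{proof}

\end{document}
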